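\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Lifting properties of amalgamated free products]
{Amalgamation over $\mathbb{Z}$ Does Not Preserve the Local Lifting Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{abstract}
The lifting property and the local lifting property of full group
C$^*$-algebras are shown not to pass to free products amalgamated over
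$\Z$, which answers a question of Fournier-Facio and Willett. For every
countably infinite, residually finite, amenable group $H$ we construct two
amenable groups, each generated by $H$ and a finite group, whose amalgam
over $H$ fails the local lifting property. We also give a sufficient
condition for an amalgam to have the lifting property, and verify it for
all cyclic amalgams of two countable elementary amenable groups.
\end{abstract}

\maketitle

\section{Introduction}

The lifting property (LP) and the local lifting property (LLP), whose
systematic study began with E. Kirchberg \cite{Ki1}, are basic notions in
the theory of completely positive maps. For the full C$^*$-algebra of a
discrete group they imply that approximate finite-dimensional
representations are close to corners of true representations. Countable
amenable groups and countable free groups have the LP (\cite{CE},
\cite{Ki2}), and most other known examples come from these by permanence
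results. In particular, both properties pass to free products and to free
products amalgamated over a finite subgroup (\cite{Pi}, \cite{Bo},
\cite{Oz}; see \cite{FW}, Corollary 3.24). F. Fournier-Facio and R. Willett
proved the same for amalgams over an abelian retract, and left open the
case of amalgams over $\Z$ (\cite{FW}, Section 3.7). We show that the
answer in this case is negative, even for finitely generated amenable
factors.

Negative results were known for some larger amalgamated subgroups.
A. Ioana, P. Spaas and M. Wiersma \cite{ISW} proved that
$\Z^2\rtimes\mathbb{F}_2$, with $\mathbb{F}_2\subset SL_2(\Z)$, fails the
LLP; this is an amalgam of two polycyclic groups over $\Z^2$. Recently
Ioana \cite{Io} and J. Roydor \cite{Ro} proved the same for
$\mathbb{F}_2\times\mathbb{F}_2$, an amalgam over $\mathbb{F}_2$. In both
examples the amalgamated subgroup is normal and not cyclic. Moreover, the
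obstruction used for $\Z^2\rtimes\mathbb{F}_2$ lies in $H^2(\Z^2,\T)$, while
$H^2(\Z,\T)=0$. Our obstruction uses neither normality nor cohomology, and
it applies to every countably infinite, residually finite, amenable group
$H$ (Theorem \ref{main}). Thus, among countable residually finite amenable
groups, the finite ones are the only ones over which amalgamation preserves
the LP or the LLP.

The idea is the following. We average a vector successively over finite
subsets $T_1,T_2,\dots$ of $H$. The two factors are built so that an almost
invariant vector for the first one loses almost no norm at the even steps,
and an almost invariant vector for the second one loses almost no norm at
the odd steps. The resulting rigidity is incompatible with the lifting of
certain approximate representations in which the two copies of $H$ are
slightly displaced from each other. The passage from a lift to an almost
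invariant vector follows \cite{ISW}. Iterated wreath products of alternating
groups appear in \cite{Se}, and the method of modifying a group on a sparse
sequence of scales is familiar from \cite{KP} and \cite{BZ}.

There are five more sections. Section 2 collects notation, quoted results
and two auxiliary lemmas. Section 3 describes one step of the construction,
a homomorphism into a wreath product, and proves the norm estimate on which
the paper rests. In Section 4 this step is iterated to produce the two
amenable groups, and Section 5 shows that their amalgam fails the LLP.
Section 6 goes in the opposite direction. It gives a sufficient condition
for an amalgam to have the LP and deduces that, for $H=\Z$, the factors of
a counterexample cannot both be elementary amenable (Theorem \ref{ea}).

\section{Preliminaries}

All groups are countable and discrete, all group representations are
unitary, and ucp stands for unital completely positive.

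\begin{defn}
A group $G$ has the \emph{LP} if every ucp map from the full C$^*$-algebra
$C^*(G)$ to a quotient $D/J$ of a unital C$^*$-algebra lifts to a ucp map
into $D$. It has the \emph{LLP} if the restriction of every such map to
every finite-dimensional operator system has a ucp lift.
\end{defn}

Both properties pass to subgroups (see \cite{FW}, Corollary 3.17).

For a group $K$ and a finite set $Y$ we write
$K\wr\Sym(Y)=K^Y\rtimes\Sym(Y)$. If $a\in K$ and $y\in Y$, then $a^{(y)}$ is
the element of $K^Y$ equal to $a$ at $y$ and to $e$ elsewhere, so that
$\pi a^{(y)}\pi^{-1}=a^{(\pi y)}$ for $\pi\in\Sym(Y)$. A homomorphism
$K\lra K'\wr\Sym(Y)$, applied in each coordinate, induces for every finite
set $W$ a homomorphism
\begin{equation}\label{iterate}
K\wr\Sym(W)\lra (K'\wr\Sym(Y))\wr\Sym(W)\subset K'\wr\Sym(Y\times W).
\end{equation}

For $n\geq5$ every element of $\Alt(n)$ is a commutator \cite{Or}. We also
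need M. Kassabov's theorem on expanders, in its formulation by Kazhdan
constants.

\begin{thm}[\cite{Ka}]\label{kassabov}
There are an integer $L$ and a number $0<\kappa\leq1$ such that each
$\Alt(n)$, $n\geq5$, has a subset $S$ with $|S|\leq L$ and the following
property. In any representation, the distance from a vector $v$ to the
space of invariant vectors is at most $\kappa^{-1}\max_{s\in S}\|sv-v\|$.
\end{thm}

\begin{lemma}\label{envelope}
An infinite, residually finite, amenable group $H$ is contained in a
residually finite amenable group $\Lambda$ such that the set
\[
\cC=\{h\in H:\ h \text{ is a commutator in }\Lambda\}
\]
has infinite intersection with every finite index subgroup of $\Lambda$.
\end{lemma}

\begin{proof}
If the set $\{[a,b]:a,b\in H_0\}$ is infinite for every finite index
subgroup $H_0$ of $H$, take $\Lambda=H$. Suppose it is finite for some
$H_0$. By residual finiteness, $H_0$ contains a finite index normal subgroup
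$N$ of $H$ which avoids the nontrivial elements of this set, and then $N$ is
abelian. The map $n\mapsto(n,n^{-1})$ embeds $N$ in $N\wr\Sym(2)$, and its
image consists of commutators. The standard embedding
$H\subset N\wr\Sym(H/N)$ sends $N$ into $N^{H/N}$. Hence $H$ embeds in
$\Lambda=(N\wr\Sym(2))\wr\Sym(H/N)$, with $N\subset\cC$. Finally, $N$ is
infinite, and a finite power of $N$ has finite index in $\Lambda$.
\end{proof}

For $H=\Z$ one may simply take the infinite dihedral group as $\Lambda$.

Let $(\cR,\tau)$ be the hyperfinite II$_1$ factor, and
$\|x\|_2=\tau(x^*x)^{1/2}$. The next lemma uses the usual deformation of a
Gaussian action (see \cite{PS}).

\begin{lemma}\label{deform}
Let $H$ be amenable, $U\subset H$ finite and $\eps>0$. There is a finite set
$U'\subset H$ with the following property. If $h\in H\setminus U'$ and
$G_1,G_2$ are amenable groups containing $H$, then there are homomorphisms
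$u,u'$ from $G_1,G_2$, respectively, to the unitary group of $\cR$ such that
\[
\|u(g)-u'(g)\|_2<\eps\quad(g\in U),\qquad \|u(h)-u'(h)\|_2>1.
\]
\end{lemma}

\begin{proof}
Let $H$ act by shifts on a family $(x_g)_{g\in H}$ of independent standard
Gaussian variables, and let $\lambda_g$ be the canonical unitaries in the
von Neumann crossed product. For a finite nonempty $\Omega\subset H$ put
$w=\exp(\mathrm{i}|\Omega|^{-1/2}\sum_{g\in\Omega}x_g)$. Then
\[
\|\lambda_g-w\lambda_gw^*\|_2^2
=2-2\exp\Big(\frac{|g\Omega\cap\Omega|}{|\Omega|}-1\Big).
\]
For a suitable F{\o}lner set $\Omega$ this is less than $\eps^2$ on $U$.
Outside $U'=\Omega\Omega^{-1}$ it equals $2-2\exp(-1)>1$.

By \cite{Co}, the crossed product and the group von Neumann algebras
$L(H)$, $L(G_1)$, $L(G_2)$ are hyperfinite, so they have trace preserving
embeddings in $\cR$. Any two such embeddings of $L(H)$ are approximately
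unitarily equivalent in $\|\cdot\|_2$, because they are unitarily equivalent
on each finite-dimensional subalgebra. After conjugating the embeddings of
$L(G_1)$ and $L(G_2)$, we can therefore make $u(g)$ and $u'(g)$ arbitrarily
close to $\lambda_g$ and $w\lambda_gw^*$, respectively, for all
$g\in U\cup\{h\}$.
\end{proof}

\section{The homomorphism $\varphi$}

We begin with an estimate for vectors that are invariant under permutations
of the coordinates. Its proof combines a pigeonhole argument, of the kind
used in finite de Finetti theorems, with a standard commutator identity in
wreath products.

\begin{lemma}\label{exchange}
Let $K$ be a group, $a,b\in K$, and let $0\in Y_1\subset Y$ with $Y$ finite.
Let $\pi_n=(x_n\,y_n\,z_n)$, $1\leq n\leq2p$, be disjoint $3$-cycles on
$Y_1\setminus\{0\}$ which leave at least two points of this set unused. Put
$a_n=a$ for $n\leq p$, $a_n=b$ for $n>p$, and
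\[
\pi_n'=a_n^{(x_n)}\,\pi_n\,(a_n^{-1})^{(x_n)}
=a_n^{(x_n)}(a_n^{-1})^{(y_n)}\,\pi_n .
\]
Let $v,v'$ be unit vectors in a representation of $K\wr\Sym(Y)$, with $v$
fixed by $\Alt(Y_1)$ and $v'$ fixed by all the $\pi_n'$. Then
\[
\big|\big\langle(1-[a,b]^{(0)})v,v'\big\rangle\big|\leq 8p^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $y',y''$ be two unused points. Denote by $E_n$ the projection on the
vectors fixed by $\pi'_n$. These projections commute; let $E$ be their
product. The vectors $(1-E_n)E_{n-1}\cdots E_1v$, $n\leq p$, are orthogonal
components of $v$. Hence, for some $n\leq p$, the vector
$w=E_{n-1}\cdots E_1v$ satisfies $\|(1-E_n)w\|\leq p^{-1/2}$.

The vector $w$ is fixed by every even permutation of $Y_1$ which is the
identity on the supports of $\pi_1,\dots,\pi_{n-1}$. In particular
$\pi_nw=w$, and therefore
\[
\big\|\big(1-a^{(x_n)}(a^{-1})^{(y_n)}\big)w\big\|=\|(1-\pi'_n)w\|
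\leq2p^{-1/2}.
\]
Another such permutation sends $x_n$ to $0$ and $y_n$ to $y'$. So
$\tilde a=a^{(0)}(a^{-1})^{(y')}$ also moves $w$ by at most $2p^{-1/2}$.
Since $\tilde a$ commutes with $E$ and $Ew=Ev$, we get
$\|(1-\tilde a)Ev\|\leq2p^{-1/2}$.

The same argument with $E_{p+1},\dots,E_{2p}$ gives
$\|(1-\tilde b)Ev\|\leq2p^{-1/2}$ for $\tilde b=b^{(0)}(b^{-1})^{(y'')}$. As
$[\tilde a,\tilde b]=[a,b]^{(0)}$, it follows that
$\|(1-[a,b]^{(0)})Ev\|\leq8p^{-1/2}$. This suffices, because $Ev'=v'$ and
$E$ commutes with $[a,b]^{(0)}$.
\end{proof}

For the rest of the section fix a group $\Lambda$ and integers $r\geq2$,
$\ell\geq1$. Let $I$ be the set of tuples of integers
$(\alpha,\beta,m,n,k)$ with
\[
1\leq\alpha,\beta\leq r,\quad\alpha\neq\beta,\quad 1\leq m\leq\ell,\quad
1\leq n\leq2r^2,\quad 1\leq k\leq3,
\]
and put
\[
X=I\times\{1,2\},\qquad Q=\Alt(\{0\}\sqcup X),\qquad F=\Lambda*Q .
\]
The group $\Lambda$ acts on $\{0\}\sqcup(X\times\Lambda)$, fixing $0$ and
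translating the last coordinate on the left. Let $M$ be the semidirect
product of the group of finitely supported permutations of this set by
$\Lambda$. If $\Lambda$ is amenable, so is $M$. Letting $Q$ act on
$\{0\}\sqcup(X\times\{e\})$, we obtain a homomorphism $\mu:F\lra M$. All
these objects depend only on $\Lambda$, $r$ and $\ell$.

\begin{defn}\label{phi}
Suppose that we are given
\begin{enumerate}
\item[(a)] a group $K\supset\Lambda$ and commutators $c_1,\dots,c_\ell$ in $K$;
\item[(b)] a set $T=\{t_1,\dots,t_r\}\subset\Lambda$ with $r$ elements;
\item[(c)] a finite quotient $\Lambda\ni g\mapsto\bar g\in\Delta$ which is
injective on $T$.
\end{enumerate}
Let $Y=\{0\}\sqcup(I\times\Delta)$. For $g\in\Lambda$ define
$s_g\in\Sym(Y)$ by $s_g(0)=0$ and $s_g(i,d)=(i,\bar gd)$. For
$i=(\alpha,\beta,m,n,k)$ put $\omega_i=t_\alpha^{-1}t_\beta$. We regard $X$
as a subset of $Y$, and thus $Q$ as a subgroup of $\Sym(Y)$, through
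\[
(i,1)\mapsto(i,\bar e),\qquad(i,2)\mapsto(i,\bar\omega_i^{-1}).
\]
Write $t_\alpha^{-1}c_mt_\alpha=[a_{\alpha,m},b_{\alpha,m}]$. Define
$\gamma\in K^Y$ as follows. At a point $(i,\bar\omega_i^{-1})$ with
$i=(\alpha,\beta,m,n,1)$, its value is $a_{\alpha,m}$ if $n\leq r^2$ and
$b_{\alpha,m}$ if $n>r^2$. At all other points its value is $e$. The
homomorphism $\varphi:F\lra K\wr\Sym(Y)$ is given by
\[
\varphi(g)=g^{(0)}s_g\quad(g\in\Lambda),\qquad
\varphi(q)=\gamma q\gamma^{-1}\quad(q\in Q).
\]
\end{defn}

The first property of $\varphi$ is that averaging over $T$ turns invariance
under $Q$ into almost invariance under the prescribed commutators.

\begin{prop}\label{transfer}
In any representation of $K\wr\Sym(Y)$, if $v$ is fixed by $\varphi(Q)$ and
$w=\frac1r\sum_{t\in T}\varphi(t)v$, then
\[
\|c_m^{(0)}w-w\|\leq5r^{-1/2}\|v\|\qquad(1\leq m\leq\ell).
\]
\end{prop}

\begin{proof}
Assume $\|v\|=1$. Since every $s_g$ fixes $0$,
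\[
\|c_m^{(0)}w-w\|^2
=\frac{2}{r^2}\operatorname{Re}\sum_{\alpha,\beta}
\big\langle(1-[a_{\alpha,m},b_{\alpha,m}]^{(0)})v,\
\varphi(t_\alpha^{-1}t_\beta)v\big\rangle .
\]
The $r$ terms with $\alpha=\beta$ have modulus at most $2$. Fix
$\alpha\neq\beta$ and put $\omega=t_\alpha^{-1}t_\beta$. The element
$\gamma$ is trivial on $Y_1=\{0\}\sqcup(I\times\{\bar e\})$, so $v$ is fixed
by $\Alt(Y_1)$. For $n\leq2r^2$ let $q_n\in Q$ be the $3$-cycle on the
points $((\alpha,\beta,m,n,k),\bar\omega^{-1})$, $k=1,2,3$. Then the
$\pi_n=s_\omega q_ns_\omega^{-1}$ are disjoint $3$-cycles on
$Y_1\setminus\{0\}$, and they do not use the points whose index begins with
$(\beta,\alpha)$. By the definition of $\gamma$, the element
$\varphi(\omega q_n\omega^{-1})$ is the element $\pi'_n$ of Lemma
\ref{exchange}, for $p=r^2$, $a=a_{\alpha,m}$ and $b=b_{\alpha,m}$. It fixes
$v'=\varphi(\omega)v$. So the corresponding term has modulus at most $8/r$,
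and altogether $\|c_m^{(0)}w-w\|^2\leq20/r$.
\end{proof}

The second property is that, for $T$ sparse enough, $\varphi$ respects any
given finite set of relations of $M$, whatever the data in (a) may be.

\begin{prop}\label{local}
For every finite set $Z\subset\ker\mu$ there is a finite set
$C\subset\Lambda$, containing $e$, such that $\varphi(Z)\subset\{e\}$
whenever
\begin{equation}\label{sparse}
T^{-1}T\cap C^{-1}C=\{e\}\quad\text{and}\quad
g\mapsto\bar g\ \text{ is injective on }\ T^{-1}T\cup C^{-1}C .
\end{equation}
\end{prop}

\begin{proof}
The elements of $Z$ lie in the kernel of the retraction $F\lra\Lambda$, so
they are products of elements $gqg^{-1}$ with $g\in\Lambda$, $q\in Q$. Fix
such expressions, and let $C$ consist of $e$ and the elements $g$ that
occur.

Assume \eqref{sparse}. For $g,g'\in C$, the equality $\bar g=\bar g'$
forces $g=g'$, and the equality $\bar g=\bar g'\bar\omega_i^{-1}$ is
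impossible. Therefore the map
\[
\{0\}\sqcup(X\times C)\lra Y,\qquad 0\mapsto0,\quad(x,g)\mapsto s_g(x),
\]
is injective. For $g\in C$ it carries the permutation $\mu(gqg^{-1})$ to
$s_gqs_g^{-1}$.

For $g\in C$ define an element of $K^Y$ by
\[
\delta_g=g^{(0)}\cdot s_g\gamma s_g^{-1}\cdot
\prod_{y\in\{0\}\sqcup s_g(X)}(g^{-1})^{(y)} .
\]
The last factor commutes with $s_gQs_g^{-1}$, hence
$\varphi(gqg^{-1})=\delta_g\,s_gqs_g^{-1}\,\delta_g^{-1}$. Moreover
$\delta_g$ is trivial at $0$, so it is supported in $s_g(X)$. These supports
are disjoint. With $\delta=\prod_{g\in C}\delta_g$ we get
\[
\varphi(gqg^{-1})=\delta\,s_gqs_g^{-1}\,\delta^{-1}
\qquad(g\in C,\ q\in Q).
\]
Thus a product of such elements $gqg^{-1}$ which is killed by $\mu$ is also
killed by $\varphi$.
\end{proof}

\section{The groups $G_1$ and $G_2$}

In this section and the next, $H$ is infinite, residually finite and
amenable, and $\Lambda$, $\cC$ are as in Lemma \ref{envelope}. With $L$ and
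$\kappa$ from Theorem \ref{kassabov}, put, for $j\geq1$,
\[
r_j=4^j\lceil3000/\kappa\rceil^2,\qquad\ell_j=L+r_{j+1}+2,\qquad
\eta_j=5r_j^{-1/2},
\]
so that $\sum_j\eta_j\leq\kappa/600$. Let $Q_j$, $F_j=\Lambda*Q_j$ and
$\mu_j:F_j\lra M_j$ be the objects attached to $(\Lambda,r_j,\ell_j)$ in
Section 3, and let $S_j\subset Q_j$ be given by Theorem \ref{kassabov}. Fix
enumerations of $H$, $F_1$ and $F_2$.

We will choose finite index normal subgroups
$\Lambda=\Lambda_0\supset\Lambda_1\supset\cdots$ of $\Lambda$, sets
$T_j\subset\cC\cap\Lambda_{j-1}$ with $r_j$ elements, and elements
$h_j\in\cC\cap\Lambda_j$. Definition \ref{phi} will then give homomorphisms
\[
\varphi_j:F_j\lra F_{j+2}\wr\Sym(Y_j),
\]
by taking $K=F_{j+2}$, $T=T_j$, $\Delta=\Lambda/\Lambda_j$, and letting
$c_1,\dots,c_{\ell_j}$ list, possibly with repetitions, the set
\begin{equation}\label{targets}
S_{j+2}\cup T_{j+1}\cup\{h_j,h_{j+1}\}.
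\end{equation}
Let $W_1$ and $W_2$ be one-point sets, $W_{j+2}=Y_j\times W_j$, and
$\Gamma_j=F_j\wr\Sym(W_j)$. By \eqref{iterate}, the $\varphi_j$ induce two
sequences of homomorphisms
\[
F_1=\Gamma_1\lra\Gamma_3\lra\Gamma_5\lra\cdots,\qquad
F_2=\Gamma_2\lra\Gamma_4\lra\Gamma_6\lra\cdots .
\]
From now on $i$ denotes $1$ or $2$, and $j\equiv i$ means that $j$ has the
parity of $i$.

The choices are made by recursion. Suppose that $T_m,\Lambda_m,h_m$ are
known for $m<j$. Then $\varphi_m$ is known for $m\leq j-2$, and so is the
map $F_i\lra\Gamma_j$, where $i\equiv j$. We proceed in three steps.

\begin{enumerate}
\item[(1)] Applying $\mu_j$ in each coordinate, we get a homomorphism from
$F_i$ to the amenable group $M_j\wr\Sym(W_j)$. Let $N_j$ be its kernel.
Lifting a F{\o}lner set of $F_i/N_j$, we find a finite nonempty
$\Omega_j\subset F_i$ with the following property. For each $g$ among the
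first $j$ elements of $F_i$ there is an injection $x\mapsto x'$ into
$\Omega_j$, defined on at least $(1-1/j)|\Omega_j|$ points of $\Omega_j$,
such that $x'^{-1}gx\in N_j$. The images in $\Gamma_j$ of these finitely
many elements $x'^{-1}gx$ lie in $(\ker\mu_j)^{W_j}$. Let
$Z_j\subset\ker\mu_j$ be the set of all their coordinates, and let $C_j$ be
associated with $Z_j$ by Proposition \ref{local}.

\item[(2)] Since $\cC\cap\Lambda_{j-1}$ is infinite, it has a subset $T_j$
with $r_j$ elements such that $T_j^{-1}T_j\cap C_j^{-1}C_j=\{e\}$. By
residual finiteness, choose $\Lambda_j\subset\Lambda_{j-1}$ such that
$T_j^{-1}T_j\cup C_j^{-1}C_j$ injects in $\Lambda/\Lambda_j$.

\item[(3)] Let $U_j\subset H$ consist of the first $j$ elements of $H$ and
of the sets $T_m\cdots T_2T_1$, $m\leq j$. Let $U_j'$ be given by Lemma
\ref{deform} for $U_j$ and $\eps=j^{-2}$. Choose
$h_j\in(\cC\cap\Lambda_j)\setminus U'_j$.
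\end{enumerate}

\begin{defn}
Let $\widetilde G_i$ be the direct limit of the groups $\Gamma_j$,
$j\equiv i$. Let $o_j\in W_j$ be the base point defined by
$o_{j+2}=(0,o_j)$, and let $\iota_j:F_j\lra\widetilde G_i$ send $x$ to the
class of $x^{(o_j)}\in\Gamma_j$. The group $G_i$ is the subgroup of
$\widetilde G_i$ generated by $\iota_i(H)$ and $\iota_i(Q_i)$.
\end{defn}

\begin{prop}\label{amenable}
The map $\iota_i$ is injective on $\Lambda$, and $G_i$ is amenable.
\end{prop}

\begin{proof}
By induction on $j$, the image of $g\in\Lambda$ in $\Gamma_j$ has a
permutation part which fixes $o_j$, and its coordinate at $o_j$ is $g$. This
gives the first assertion.

By step (2) and Proposition \ref{local}, $\varphi_j$ kills $Z_j$. Hence the
elements $x'^{-1}gx$ of step (1) are trivial in $\Gamma_{j+2}$. So the image
in $\iota_i(F_i)$ of the uniform probability measure on $\Omega_j$ is moved
by at most $2/j$, in $\ell^1$-norm, by each of the first $j$ elements of
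$F_i$. By Reiter's criterion $\iota_i(F_i)$ is amenable, and so is its
subgroup $G_i$.
\end{proof}

We identify $H$ with $\iota_i(H)$, and write $Q_i$ also for the finite
subgroup $\iota_i(Q_i)$ of $G_i$.

\begin{prop}\label{step}
Let $j\equiv i$. In a representation of $\widetilde G_i$, let $v$ be fixed
by $\iota_j(Q_j)$, with $\|v\|\leq1$, and put
$w=r_j^{-1}\sum_{t\in T_j}tv$. Then:
\begin{enumerate}
\item[(i)] $\|gw-w\|\leq\eta_j$ for all $g\in T_{j+1}\cup\{h_j,h_{j+1}\}$;
\item[(ii)] the distance from $w$ to the vectors fixed by
$\iota_{j+2}(Q_{j+2})$ is at most $\eta_j/\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $F_{j+2}\wr\Sym(Y_j)$ embeds in $\Gamma_{j+2}$ as the subgroup
supported on $Y_j\times\{o_j\}$. In the resulting representation,
$\varphi_j(x)$ acts as $\iota_j(x)$ for $x\in F_j$, and $x^{(0)}$ acts as
$\iota_{j+2}(x)$ for $x\in F_{j+2}$. For $g\in\Lambda_j$ we have
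$\varphi_j(g)=g^{(0)}$, hence $\iota_j(g)=\iota_{j+2}(g)$. Since the
subgroups $\Lambda_j$ decrease, it follows that $\iota_j=\iota_i$ on $T_j$
and $\iota_{j+2}=\iota_i$ on $T_{j+1}\cup\{h_j,h_{j+1}\}$. Now apply
Proposition \ref{transfer} to the elements of \eqref{targets}, and use
Theorem \ref{kassabov} for (ii).
\end{proof}

\section{Failure of the local lifting property}

Given a representation $\sigma$ of $H$ and a vector $\xi$, we use the
notation
\begin{equation}\label{averages}
P_j=\frac1{r_j}\sum_{t\in T_j}\sigma(t),\qquad
\xi_j=P_j\cdots P_1\xi,\qquad d_j=\|\xi_{j-1}\|^2-\|\xi_j\|^2,
\end{equation}
with $\xi_0=\xi$. Since $P_j$ is a contraction,
$|\zeta|_j=(\|\zeta\|^2-\|P_j\zeta\|^2)^{1/2}$ is a seminorm. Its square is
the variance of the family $(\sigma(t)\zeta)_{t\in T_j}$, so
\begin{equation}\label{variance}
|\zeta|_j\leq\max_{t\in T_j}\|\sigma(t)\zeta-\zeta\|.
\end{equation}
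Also, by telescoping,
\begin{equation}\label{telescope}
\sum_{j\geq m}|P_j\cdots P_m\zeta|_{j+1}^2\leq\|\zeta\|^2\qquad(m\geq1).
\end{equation}

\begin{lemma}\label{chain}
Let $\sigma$ be a representation of $G_i$, and let $\xi$ be a unit vector
with $\|\sigma(g)\xi-\xi\|\leq1/400$ for all $g\in T_1\cup Q_i$. Then:
\begin{enumerate}
\item[(i)] $d_{i+1}+d_{i+3}+d_{i+5}+\dots\leq10^{-4}$;
\item[(ii)] $\|\sigma(h_k)\xi_k-\xi_k\|\leq3/100$ for all $k\geq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
After inducing, we may assume that $\sigma$ is a representation of
$\widetilde G_i$. In this proof $j$ and $m$ run over $i,i+2,i+4,\dots$. Let
$\Pi_j$ be the projection on the vectors fixed by $\iota_j(Q_j)$, and define
\[
v_i=\Pi_i\xi_{i-1},\qquad w_j=P_jv_j,\qquad v_{j+2}=\Pi_{j+2}w_j ,
\]
together with the error terms
\[
e_i=\xi_{i-1}-v_i,\qquad e_{j+2}=P_{j+1}w_j-v_{j+2}.
\]
Both $\xi_{i-1}$ and $\Pi_i\xi$ are within $1/400$ of $\xi$, so
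$\|e_i\|\leq1/200$. Proposition \ref{step} gives
$\|P_{j+1}w_j-w_j\|\leq\eta_j$ and $\|e_{j+2}\|\leq2\eta_j/\kappa$.
Therefore
\begin{equation}\label{errors}
\sum_j\big(\eta_j+\|e_j\|\big)\leq\frac1{200}+\frac3{600}=\frac1{100}.
\end{equation}
By induction on $j$,
\begin{equation}\label{expansion}
\xi_j=w_j+\sum_{m\leq j}P_jP_{j-1}\cdots P_me_m .
\end{equation}

We have $d_{j+1}=|\xi_j|_{j+1}^2$, and $|w_j|_{j+1}\leq\eta_j$ by
\eqref{variance} and Proposition \ref{step}(i). Minkowski's inequality,
\eqref{expansion} and \eqref{telescope} give
\[
\Big(\sum_jd_{j+1}\Big)^{1/2}\leq\sum_j\eta_j+\sum_m\|e_m\|\leq\frac1{100},
\]
which is (i).

For (ii), choose $j$ with $k\in\{j,j+1\}$. From \eqref{expansion},
\eqref{errors} and $\|P_{j+1}w_j-w_j\|\leq\eta_j$ we obtain
$\|\xi_k-w_j\|\leq1/100$. By Proposition \ref{step}(i), $h_k$ moves $w_j$ by
at most $\eta_j\leq1/100$, and (ii) follows.
\end{proof}

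\begin{thm}\label{main}
Let $H$ be a countably infinite, residually finite, amenable group. There
are amenable groups $G_1,G_2\supset H$, each generated by $H$ and a finite
subgroup, such that $G=G_1*_HG_2$ does not have the LLP.
\end{thm}

\begin{proof}
Take the groups of Section 4. By step (3) of the construction, for each $k$
there are homomorphisms $u_k,u'_k$ from $G_1,G_2$ to the unitary group of
$\cR$ with
\begin{equation}\label{displaced}
\|u_k(g)-u'_k(g)\|_2<k^{-2}\quad(g\in U_k),\qquad
\|u_k(h_k)-u'_k(h_k)\|_2>1 .
\end{equation}
Let $J\subset\ell^\infty(\mathbb{N},\cR)$ be the ideal of sequences tending
to $0$ in $\|\cdot\|_2$. The sequences $(u_k)$ and $(u'_k)$ agree on $H$
modulo $J$, so they define a $*$-homomorphism
$C^*(G)\lra\ell^\infty(\mathbb{N},\cR)/J$.

Suppose that $G$ has the LLP. Lift this homomorphism on the operator system
generated by $T_1\cup Q_1\cup Q_2$, and extend each coordinate of the lift
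by the injectivity of $\cR$. We get ucp maps $\psi_k:C^*(G)\lra\cR$ such
that
\begin{equation}\label{close}
\begin{aligned}
\|\psi_k(g)-u_k(g)\|_2&\to0\qquad(g\in T_1\cup Q_1),\\
\|\psi_k(g)-u'_k(g)\|_2&\to0\qquad(g\in T_1\cup Q_2).
\end{aligned}
\end{equation}

Fix a large $k$ and write $\psi,u,u'$ for $\psi_k,u_k,u'_k$. The Stinespring
space $C^*(G)\otimes_\psi L^2(\cR)$ carries a representation $\rho$ of $G$
and a commuting right action of $\cR$. The unit vector $\xi=1\otimes1$
satisfies
\[
\langle\rho(g)\xi x,\xi\rangle=\tau(\psi(g)x),\qquad\|\xi x\|=\|x\|_2
\qquad(g\in G,\ x\in\cR).
\]
Define representations $\sigma$ of $G_1$ and $\sigma'$ of $G_2$ by
\[
\sigma(g)\zeta=\rho(g)\zeta u(g)^*,\qquad
\sigma'(g)\zeta=\rho(g)\zeta u'(g)^* .
\]
By \eqref{close}, both $(\sigma,\xi)$ and $(\sigma',\xi)$ satisfy the
hypothesis of Lemma \ref{chain} when $k$ is large. Let $\xi_j,d_j$ and
$\xi'_j,d'_j$ be the corresponding quantities \eqref{averages}.

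For $1\leq j\leq k$, the vector $\xi_j$ is a convex combination of vectors
$\rho(g)\xi u(g)^*$ with $g\in U_k$, and $\xi'_j$ is the same combination of
the vectors $\rho(g)\xi u'(g)^*$. Consequently
\begin{equation}\label{compare}
\|\xi_j-\xi'_j\|\leq k^{-2},\qquad|d_j-d'_j|\leq4k^{-2},\qquad
\|\xi_jx\|\leq\|x\|_2\quad(x\in\cR).
\end{equation}
We bound $d_1$ by \eqref{variance}, the $d_j$ with $j$ even by Lemma
\ref{chain}(i) for $\sigma$, and the $d_j$ with $j\geq3$ odd by
\eqref{compare} and Lemma \ref{chain}(i) for $\sigma'$. For large $k$ this
gives
\[
1-\|\xi_k\|^2=\sum_{j=1}^kd_j\leq400^{-2}+2\cdot10^{-4}+\frac4k
\leq3\cdot10^{-4}.
\]
By \eqref{compare}, the functional $y\mapsto\tau(y)-\langle\xi_ky,\xi_k\rangle$
on $\cR$ is positive. Its norm is therefore
$1-\|\xi_k\|^2\leq3\cdot10^{-4}$.

Now let $x=u(h_k)^*-u'(h_k)^*$, so that $\|x\|\leq2$. Lemma \ref{chain}(ii),
applied to both $\sigma$ and $\sigma'$, gives
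\[
\|\xi_kx\|=\|\sigma(h_k)\xi_k-\sigma'(h_k)\xi_k\|
\leq\frac6{100}+\frac2{k^2}\leq\frac1{10}.
\]
Evaluating the functional at $xx^*$, we obtain
\[
\|x\|_2^2\leq\|\xi_kx\|^2+12\cdot10^{-4}<1,
\]
which contradicts \eqref{displaced}.
\end{proof}

\begin{cor}
There are finitely generated amenable groups $G_1,G_2$ such that
$G_1*_\Z G_2$ fails the LLP. There is also an HNN extension of a finitely
generated amenable group, with infinite cyclic associated subgroups, which
fails the LLP.
\end{cor}

\begin{proof}
The first statement is the case $H=\Z$ of the theorem. For the second, take
the HNN extension of $G_1\times G_2$ whose stable letter $t$ conjugates
$(h,e)$ to $(e,h)$ for $h\in H$. By Britton's lemma, $tG_1t^{-1}$ and $G_2$
generate a copy of $G_1*_HG_2$.
\end{proof}

\begin{cor}
Let $H$ be a countable, residually finite, amenable group. Amalgamation over
$H$ preserves the LP of countable groups if and only if $H$ is finite. The
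same holds for the LLP.
\end{cor}

\begin{proof}
For finite $H$ this is \cite{FW}, Corollary 3.24. For infinite $H$ apply
Theorem \ref{main}; the factors have the LP by \cite{CE}.
\end{proof}

\section{Positive results and elementary amenable factors}

In this section $G_1,G_2$ are arbitrary countable groups with a common
subgroup $H$. Positive definite functions are normalized by $f(e)=1$, and
$A(H)=L(H)_*$ is the Fourier algebra. The proof of the next theorem rests on
a continuity property of Stinespring dilations, in the spirit of \cite{KSW}.

\begin{thm}\label{glue}
Suppose that $G_1$ and $G_2$ have the LP, and that there are positive
definite functions $f_{i,n}$ on $G_i$ such that
\[
f_{i,n}\to1\ \text{pointwise},\qquad f_{i,n}|_H\in A(H),\qquad
\big\|f_{1,n}|_H-f_{2,n}|_H\big\|_{A(H)}\to0 .
\]
Then $G=G_1*_HG_2$ has the LP.
\end{thm}

\begin{proof}
Let $q:D\lra C^*(G)$ be a quotient map, with $D=C^*(\mathbb{F}_\infty)$.
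Since $D$ has the LP, it is enough to lift the identity of $C^*(G)$. The
liftable ucp maps form a point-norm closed set (\cite{Ar}, Theorem 6). So it
suffices to find ucp maps $\theta_n:C^*(G)\lra D$ with $q\theta_n(g)\to g$
for $g\in G_1\cup G_2$; convergence on all of $C^*(G)$ then follows by the
multiplicative domain argument.

Fix $n$, write $f_i=f_{i,n}$, and let $\eps>0$ satisfy
$\|f_1|_H-f_2|_H\|<\eps^2$. Let $(\sigma_i,\cH_i,\xi_i)$ be the GNS triple
of $f_i$. By the Powers--St{\o}rmer inequality there are unit vectors
$\zeta_i\in\ell^2(H)$ with $f_i(h)=\langle\lambda_h\zeta_i,\zeta_i\rangle$
and $\|\zeta_1-\zeta_2\|<\eps$. There are $H$-equivariant partial isometries
$J_i:\cH_i\lra\ell^2(H)$ with $J_i\xi_i=\zeta_i$. Choose a unit vector
$\zeta$, with finite support $\Omega$, such that $\|\zeta-\zeta_1\|<\eps$.

Let $\psi_i:C^*(G_i)\lra D$ be ucp lifts of the inclusions in $C^*(G)$. If
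$p$ is a positive contraction in $\ker q$, then
$g\mapsto(1-p)^{1/2}\psi_i(g)(1-p)^{1/2}+p$ is again a ucp lift. Taking $p$
in an approximate unit, we can make $\|\psi_1(h)-\psi_2(h)\|$ as small as we
wish for $h\in\Omega\Omega^{-1}$. Write
$\psi_i(g)=\langle x_i,\rho_i(g)x_i\rangle$, where $\rho_i$ is a
representation of $G_i$ on a Hilbert $D$-module $E_i$ (see \cite{La}), and
define
\[
V_i:D^\Omega\lra E_i,\qquad
(d_h)\mapsto\sum_{h\in\Omega}\rho_i(h^{-1})x_id_h .
\]
Since $V_i^*V_i=(\psi_i(hk^{-1}))_{h,k\in\Omega}$, we may assume that
$\|V_1^*V_1-V_2^*V_2\|\leq\eps^2$. Then both operators
$V_i(V_1^*V_1+\eps^2)^{-1/2}$ are contractions. Hence
$T=V_2(V_1^*V_1+\eps^2)^{-1}V_1^*$ is a contraction, and
\[
\|TV_1-V_2\|=\eps^2\|V_2(V_1^*V_1+\eps^2)^{-1}\|\leq\eps .
\]

The adjointable contraction
\[
\widetilde T:E_1\otimes\ell^2(H)\lra E_2\otimes\ell^2(H),\qquad
x\otimes\delta_h\mapsto\rho_2(h)T\rho_1(h^{-1})x\otimes\delta_h,
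\]
intertwines the diagonal actions of $H$, and
$\|\widetilde T(x_1\otimes\zeta)-x_2\otimes\zeta\|\leq\eps$. Put
$\cE_i=E_i\otimes\cH_i$, $y_i=x_i\otimes\xi_i$ and
$S=(1\otimes J_2^*)\widetilde T(1\otimes J_1)$. Then $S:\cE_1\lra\cE_2$ is
an $H$-equivariant contraction with $\|1-\langle y_2,Sy_1\rangle\|\leq4\eps$.
The unitary
\[
U=\begin{pmatrix}(1-S^*S)^{1/2}&S^*\\ S&-(1-SS^*)^{1/2}\end{pmatrix}
\]
on $\cE_1\oplus\cE_2$ commutes with $H$, and $\|Uy_1-y_2\|^2\leq8\eps$.

Let $\rho$ be the direct sum of the representations of $G$ induced from
$\rho_1\otimes\sigma_1$ and $\rho_2\otimes\sigma_2$. Its module contains
each $\cE_i$ as a complemented $G_i$-invariant submodule. Extend $U$ by the
identity on the complement of $\cE_1\oplus\cE_2$. The representations
$\rho|_{G_1}$ and $U^*\rho|_{G_2}U$ agree on $H$, so they define a
representation $\rho'$ of $G$. The ucp map
$\theta_n(g)=\langle y_1,\rho'(g)y_1\rangle$ satisfies
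\[
q\theta_n(g)=f_1(g)g\quad(g\in G_1),\qquad
\|q\theta_n(g)-f_2(g)g\|\leq2\sqrt{8\eps}\quad(g\in G_2).
\]
As $n\to\infty$ we can let $\eps\to0$, which completes the proof.
\end{proof}

We now verify the hypothesis for cyclic subgroups of elementary amenable
groups. Identify $\T=\mathbb{R}/\Z$ with $[-\frac12,\frac12)$. Let $\nu_n$
be the probability measure with density proportional to $1/|x|$ on the set
$\exp(-2n)\leq|x|\leq\exp(-n)$. For $\phi\in L^\infty(\T)$, let
$\mathfrak{m}(\phi)$ be the limit of $\int\phi\,d\nu_n$ along a fixed free
ultrafilter. It depends only on the restriction of $\phi$ to a neighborhood
of $0$. For an integer $k\neq0$, the image $k_*\nu_n$ of $\nu_n$ under
$x\mapsto kx$ satisfies $\|k_*\nu_n-\nu_n\|\to0$, so that
$\mathfrak{m}(\phi(k\,\cdot))=\mathfrak{m}(\phi)$.

If $f$ is positive definite on a group $K$ and $z\in K$, let $\mu_{f,z}$ be
the probability measure on $\T$ with Fourier coefficients $f(z^j)$.

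\begin{lemma}\label{spread}
On every elementary amenable group $K$ there is a net of positive definite
functions $f$, tending to $1$ pointwise, such that for each $z\in K$ of
infinite order the measures $\mu_{f,z}$ are eventually absolutely continuous
and $\int\phi\,d\mu_{f,z}\to\mathfrak{m}(\phi)$ for all
$\phi\in L^\infty(\T)$.
\end{lemma}

\begin{proof}
Call a group \emph{good} if it has such a net. This can be tested on
finitely many group elements and finitely many functions $\phi$ at a time.
The trivial group is good. A directed union of good groups is good, since a
positive definite function on a subgroup can be extended by zero.

Let $N$ be a good normal subgroup of $K$, and $s:K/N\lra K$ a section. If
$f$ is positive definite on $N$ and $\Omega\subset K/N$ is finite and
nonempty, then
\[
\tilde f(g)=\frac1{|\Omega|}\sum_{x\in\Omega\cap g^{-1}\Omega}
f\big(s(gx)^{-1}gs(x)\big)
\]
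is a diagonal coefficient of the induced representation, hence positive
definite. As $f$ runs through the net for $N$, $\tilde f(g)$ tends to
$|\Omega\cap g^{-1}\Omega|/|\Omega|$. For $z\in N$ the measure
$\mu_{\tilde f,z}$ is the average of the $\mu_{f,s(x)^{-1}zs(x)}$,
$x\in\Omega$. So it has the required behaviour when $z\in N$ has infinite
order.

Suppose that $K/N$ is finite, of order $d$, and take $\Omega=K/N$. Then
$\tilde f\to1$. Let $z\in K$ have infinite order. The measure
$d_*\mu_{\tilde f,z}=\mu_{\tilde f,z^d}$ is eventually absolutely
continuous, hence so is $\mu_{\tilde f,z}$. Given $\phi$, put
$\phi'(y)=\phi(y/d)$ for $y\in[-\frac12,\frac12)$. Then $\phi'(d\,\cdot)$
agrees with $\phi$ near $0$, where $\mu_{\tilde f,z}$ concentrates.
Therefore
\[
\lim\int\phi\,d\mu_{\tilde f,z}=\lim\int\phi'\,d\mu_{\tilde f,z^d}
=\mathfrak{m}(\phi')=\mathfrak{m}(\phi),
\]
and $K$ is good.

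Suppose next that $K/N=\Z$, with quotient map $\chi$, and consider
$f'(g)=\widehat{\nu_n}(\chi(g))\tilde f(g)$. On $N$ this function equals
$\tilde f$. If $\chi(z)=k\neq0$, then
$\mu_{f',z}=(k_*\nu_n)*\mu_{\tilde f,z}$. This measure is absolutely
continuous, and for fixed $n$ it tends to $k_*\nu_n$ in norm as
$\tilde f(z)\to1$. Let finitely many elements and functions $\phi$ be given.
First choose $n$ so that the relevant numbers $\widehat{\nu_n}(k)$ are close
to $1$ and the relevant integrals $\int\phi\,d(k_*\nu_n)$ are close to
$\mathfrak{m}(\phi)$. Then choose a long interval $\Omega$, and finally
choose $f$ far along the net. This shows that $K$ is good.

Consider the class of groups $\Gamma$ such that $K$ is good whenever $N$ is
good and $K/N\cong\Gamma$. It contains $\Z$ and the finite groups, and it is
closed under extensions and directed unions. So it contains the abelian
groups. By \cite{Ch}, every elementary amenable group is obtained from
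finite and abelian groups by these two operations, and hence belongs to the
class. Taking $N$ trivial finishes the proof.
\end{proof}

\begin{thm}\label{ea}
If $G_1$ and $G_2$ are countable elementary amenable groups and $H$ is
cyclic, then $G_1*_HG_2$ has the LP.
\end{thm}

\begin{proof}
If $H$ is finite, apply Theorem \ref{glue} with $f_{i,n}=1$. Let
$H=\langle z\rangle$ be infinite, so that $A(H)=L^1(\T)$. Fix finite sets
$U_i\subset G_i$ and $\eps>0$. Consider the differences
$\mu_{f_1,z}-\mu_{f_2,z}$, where $f_i$ is positive definite on $G_i$,
$|1-f_i|<\eps$ on $U_i$, and $\mu_{f_i,z}$ is absolutely continuous. They
form a convex subset of $L^1(\T)$. By Lemma \ref{spread} its weak closure
contains $0$, hence so does its norm closure. Thus the hypothesis of Theorem
\ref{glue} is satisfied.
\end{proof}

\end{document}
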